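\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hrate}{\mathcal{H}_{\rv{X}|\rv{Y}}}
\newcommand{\Sasoglu}{\c{S}a\c{s}o\u{g}lu}
\newcommand{\ann}[2]{\overset{\text{(#1)}}{#2}}

\begin{document}
\title{A Short Proof of Fast Polarization\\ for Processes with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many polar coding schemes need the high entropy set to polarize fast. Shuval
and Tal proved that it does for processes driven by a hidden ergodic
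finite-state Markov chain. Their proof builds on a separate polarization
theorem for mixing processes and on a recursion for the total variation
distance. We give a short, self-contained proof that needs neither. It follows
one quantity, the conditional entropy given the boundary states, through a run
of minus transforms. A single inequality covers runs of every length: length
two yields polarization, and length one yields its rate.
\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{ources} and channels with memory are commonly modeled by a
hidden state that evolves as a Markov chain. Polar codes are known to perform
well on such models. In this paper we show that the central theorem behind this
fact has a brief proof from first principles.

Ar\i{}kan's transform~\cite{Arikan} maps a block of $N$ bits to $N$ new bits.
Given the observations and the preceding new bits, almost every new bit is
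either nearly determined or nearly uniform. The corresponding indices form the
low entropy set and the high entropy set. Coding theorems require that these
extremes be approached quickly. For memoryless processes, the distance to the
extreme is typically below $2^{-N^\beta}$ for any $\beta<1/2$. This is due
to~\cite{ArikanTelatar} for the low entropy set and to~\cite{KoradaUrbanke} for
the high entropy set. The latter result underlies lossy
compression~\cite{KoradaUrbanke} and coding for asymmetric
channels~\cite{HondaYamamoto}.

Polarization under memory was first proved in~\cite[Chapter 5]{SasogluThesis}.
\Sasoglu{} and Tal~\cite{SasogluTal} extended it to a class of $\psi$-mixing
processes and obtained the rate for the low entropy set. Shuval and
Tal~\cite[Theorem 13]{ShuvalTal} then obtained the rate for the high entropy
set, for finite-state aperiodic irreducible Markov (FAIM) processes. Their proof
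has three stages. It takes polarization from~\cite{SasogluTal}, transfers it to
parameters that are conditioned on the boundary states of the block, and derives
a recursion for the conditioned total variation distance. A later route to
polarization works with the states directly~\cite{TPFV,ShuvalTalPeriodic}. It
locates a triple of states at which a strict entropy inequality applies, and it
too leaves the rate to a separate argument.

We reprove the theorem of Shuval and Tal in full, as Theorem~\ref{thm_main}. Our
observation is that polarization and its rate follow from the same
inequality,~\eqref{eq_run}. A run of $k$ minus transforms forms the parity of
$2^k$ bits, one from each of $2^k$ consecutive blocks. We bound the entropy
deficit of this parity using only the first block and the last. For $k=1$ these
blocks are adjacent, and the deficit is squared up to a constant factor. This
gives the rate. For $k=2$ they are far apart, so their dependence costs a factor
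that tends to $1$. This forces the limiting deficit to be $0$ or $1$. Thus we
need no earlier polarization theorem, no total variation process, and no case
analysis. Beyond the basic rules for entropy, we rely only on textbook
probability, chiefly martingale convergence, the strong law of large numbers,
and the convergence of finite Markov chains~\cite{Billingsley}.

Several ingredients are borrowed, and we prove them where they appear.
Conditioning on the boundary states comes from~\cite{ShuvalTal}, as do
Lemmas~\ref{lem_product} and~\ref{lem_mixing} in essence, and
inequalities~\eqref{eq_super} and~\eqref{eq_cost}. Lemma~\ref{lem_rate} is due
to Ar\i{}kan and Telatar~\cite{ArikanTelatar}, and our proof of it condenses
Tal's~\cite{TalSimple}. The series~\eqref{eq_phi} was applied to the entropy of
parities in~\cite{WiechmanSason}. The closest precedents for the case $k=2$
are~\cite[Lemma 10]{SasogluTal}, which invokes mixing between nonadjacent
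blocks, and~\cite[Lemma 2]{STA}, which uses runs of equal transforms in the
memoryless setting. In that setting, the entropy process was also analyzed
directly near its extremes in~\cite{BGNRS}.

Sections~\ref{sec_toolbox} and~\ref{sec_FAIM} set up the transform and the
model. The proof is in Section~\ref{sec_fast}. For completeness, the Appendix
derives the known rate for the low entropy set.

\section{Notation}
Random variables are set in sans-serif type, and $\rv{X}_j^k$ stands for
$(\rv{X}_j,\ldots,\rv{X}_k)$. Bits are added modulo $2$, and $\log$ is to base
$2$. We write $\cH(\cdot|\cdot)$ for conditional entropy,
$I(\cdot\,;\cdot|\cdot)$ for conditional mutual information, and $h$ for the
binary entropy function. Throughout, $N=2^n$.

\section{The Polar Toolbox}\label{sec_toolbox}

\subsection{Parameters of Distributions}
Let $\rv{U}$ be a bit and $\rv{Q}$ an observation with finitely many values.
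Their \emph{Bhattacharyya parameter} is
\[
\cZ(\rv{U}|\rv{Q})=2\sum_q\sqrt{P_{\rv{U},\rv{Q}}(0,q)P_{\rv{U},\rv{Q}}(1,q)}.
\]

\begin{definition}[Squared bias]
The \emph{squared bias} of $\rv{U}$ given $\rv{Q}$ is the $[0,1]$-valued random
variable $\rv{A}=\big(\E[(-1)^{\rv{U}}|\rv{Q}]\big)^2$.
\end{definition}

Given $\rv{Q}$, the two values of $\rv{U}$ have probabilities
$(1\pm\sqrt{\rv{A}})/2$. Hence
\begin{equation}\label{eq_params}
\cZ(\rv{U}|\rv{Q})=\E\big[\sqrt{1-\rv{A}}\,\big],\qquad
1-\cH(\rv{U}|\rv{Q})=\E[\phi(\rv{A})],
\end{equation}
where, by the Taylor series of $\ln(1\pm\sqrt t)$,
\begin{equation}\label{eq_phi}
\phi(t)\triangleq 1-h\Big(\frac{1-\sqrt t}{2}\Big)
=\sum_{l\ge1}\frac{t^l}{2l(2l-1)\ln2}.
\end{equation}
The coefficients are positive, they sum to $\phi(1)=1$, and the first exceeds
$1/2$. It follows that $\phi$ is a convex, continuous, increasing bijection of
$[0,1]$, and that for $s,t\in[0,1]$,
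\begin{equation}\label{eq_phi_props}
t/2\le\phi(t)\le t,\qquad \phi(st)\le s\,\phi(t).
\end{equation}

\begin{lemma}\label{lem_ZH}
The parameters $\cZ=\cZ(\rv{U}|\rv{Q})$ and $\cH=\cH(\rv{U}|\rv{Q})$ satisfy
$1-\cZ\le2(1-\cH)$ and $\cZ^2\le\cH$.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq_params} and~\eqref{eq_phi_props}, we have
$1-\cZ\le\E[\rv{A}]\le2\,\E[\phi(\rv{A})]$ and
$\cZ^2\le\E[1-\rv{A}]\le1-\E[\phi(\rv{A})]$.
\end{IEEEproof}

\subsection{Polarization}
Let $(\rv{X}_j,\rv{Y}_j)$ be a stationary process, with $\rv{X}_j$ binary and
$\rv{Y}_j$ in a finite alphabet. Let $G_N$ be Ar\i{}kan's matrix: the $n$th
Kronecker power of
$\big[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\big]$ with its rows in
bit-reversed order. Put
\begin{align*}
\rv{U}_1^N&=\rv{X}_1^NG_N, & \rv{Q}_i&=(\rv{U}_1^{i-1},\rv{Y}_1^N),\\
\rv{V}_1^N&=\rv{X}_{N+1}^{2N}G_N, & \rv{R}_i&=(\rv{V}_1^{i-1},\rv{Y}_{N+1}^{2N}).
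\end{align*}
The matrix is invertible and has the recursive description~\cite{Arikan}
\[
\rv{X}_1^{2N}G_{2N}=(\rv{U}_1+\rv{V}_1,\rv{V}_1,\ldots,\rv{U}_N+\rv{V}_N,\rv{V}_N).
\]

Let $\rv{B}_1,\rv{B}_2,\ldots$ be independent fair bits. At length $N$ they
select the uniformly distributed index $i=1+\sum_{j=1}^n\rv{B}_j2^{n-j}$, and we
set
\[
\rv{H}_n=\cH(\rv{U}_i|\rv{Q}_i),\qquad \rv{Z}_n=\cZ(\rv{U}_i|\rv{Q}_i).
\]
These are functions of $\rv{B}_1^n$ alone. At length $2N$ the selected index is
$2i-1+\rv{B}_{n+1}$. Up to a one-to-one relabeling of the observation, the pair
$(\rv{U}_i,\rv{Q}_i)$ is therefore replaced by
\begin{equation}\label{eq_step}
\begin{cases}
\big(\rv{U}_i+\rv{V}_i,\ (\rv{Q}_i,\rv{R}_i)\big)&\text{if }\rv{B}_{n+1}=0,\\
\big(\rv{V}_i,\ (\rv{U}_i+\rv{V}_i,\rv{Q}_i,\rv{R}_i)\big)&\text{if }\rv{B}_{n+1}=1.
\end{cases}
\end{equation}
These are the \emph{minus} and \emph{plus} transforms. We write $\rv{Z}_n^-$ and
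$\rv{Z}_n^+$ for the two resulting values of $\rv{Z}_{n+1}$, and likewise for
other processes.

\begin{definition}
A $[0,1]$-valued process $\rv{W}_n$ \emph{polarizes} if it has an almost sure
limit $\rv{W}_\infty\in\{0,1\}$. It \emph{polarizes fast to $1$} with $\beta>0$
if, in addition, $\Prob(\rv{W}_n>1-2^{-N^\beta})\to\Prob(\rv{W}_\infty=1)$.
\end{definition}

\begin{lemma}[\cite{ArikanTelatar,TalSimple}]\label{lem_rate}
Fix $c\ge1$, $b\in\{0,1\}$, and $0<\beta<1/2$. Let $\rv{W}_n\in[0,1]$ satisfy
$\rv{W}_{n+1}\le c\rv{W}_n^2$ if $\rv{B}_{n+1}=b$, and
$\rv{W}_{n+1}\le c\rv{W}_n$ otherwise. Then $\rv{W}_n=o(2^{-N^\beta})$ almost
surely on the event $\{\rv{W}_n\to0\}$.
\end{lemma}
\begin{IEEEproof}
By the strong law, we may fix an outcome in this event for which $b$ has
limiting frequency $1/2$ in $\rv{B}_1,\rv{B}_2,\ldots$. If $\rv{W}_n$ reaches
$0$, it stays there. Otherwise $\ell_n=-\log\rv{W}_n$ is finite and tends to
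infinity. With $d_n=2$ if $\rv{B}_{n+1}=b$ and $d_n=1$ if not,
\[
\ell_{n+1}\ge d_n\ell_n-\log c=d_n\ell_n(1-o(1)).
\]
Taking logarithms and summing from a large index onward gives
$\log\ell_n\ge n/2-o(n)$. Hence $\ell_n-2^{n\beta}\to\infty$.
\end{IEEEproof}

\section{FAIM Processes}\label{sec_FAIM}

\subsection{Definition}
The model is that of~\cite{ShuvalTal}. We adjoin to $(\rv{X}_j,\rv{Y}_j)$ a
hidden state $\rv{S}_j$ from a finite set $\mathcal{S}$. The stationary process
$(\rv{X}_j,\rv{Y}_j,\rv{S}_j)$, $j\in\mathbb{Z}$, is \emph{FAIM} if its law has
the Markov form
\begin{equation}\label{eq_law}
P(x_1^M,y_1^M,s_0^M)=\pi(s_0)\prod_{j=1}^M P(x_j,y_j,s_j|s_{j-1})
\end{equation}
for every $M$, and the chain $\rv{S}_j$ is aperiodic and irreducible. In that
case the stationary distribution $\pi$ is positive, and
$\Prob(\rv{S}_d=b|\rv{S}_0=a)\to\pi(b)$ as
$d\to\infty$~\cite[Section 8]{Billingsley}. Therefore
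\[
\psi(d)\triangleq\max_{a,b\in\mathcal{S}}
\frac{\Prob(\rv{S}_d=b|\rv{S}_0=a)}{\pi(b)},\qquad d\ge0,
\]
satisfies $1\le\psi(0)<\infty$ and $\psi(d)\to1$.

\subsection{Blocks and Their Boundary States}
Fix $N$ and $i$, and cut the process into consecutive blocks of length $N$.
Block $j\ge1$ covers times $(j-1)N+1,\ldots,jN$, and its \emph{boundary states}
are $\rv{S}_{(j-1)N}$ and $\rv{S}_{jN}$. Let $(\rv{U}^{(j)},\rv{Q}^{(j)})$ be
computed from block $j$ as $(\rv{U}_i,\rv{Q}_i)$ is from block $1$. For example,
$(\rv{U}^{(2)},\rv{Q}^{(2)})=(\rv{V}_i,\rv{R}_i)$. The
\emph{boundary-state-informed} (BSI) observation is
\[
\hat{\rv{Q}}^{(j)}=\big(\rv{Q}^{(j)},\rv{S}_{(j-1)N},\rv{S}_{jN}\big).
\]
By stationarity, all the pairs $(\rv{U}^{(j)},\hat{\rv{Q}}^{(j)})$ have the same
law. We need two facts about their dependence.

\begin{lemma}\label{lem_product}
Given $\hat{\rv{Q}}^{(1)},\ldots,\hat{\rv{Q}}^{(m)}$, the bits
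$\rv{U}^{(1)},\ldots,\rv{U}^{(m)}$ are independent, and $\rv{U}^{(j)}$ has the
same law as it has given $\hat{\rv{Q}}^{(j)}$ alone.
\end{lemma}
\begin{IEEEproof}
Let $a_j$ denote the value of $\rv{S}_{jN}$. By~\eqref{eq_law}, the joint law of
these bits and observations is
\[
\pi(a_0)\prod_{j=1}^m
P_{\rv{U}_i,\rv{Q}_i,\rv{S}_N|\rv{S}_0}(u_j,q_j,a_j|a_{j-1}).
\]
Dividing by the sum over $u_1^m$, whenever that sum is positive, leaves
$\prod_jP_{\rv{U}_i|\rv{Q}_i,\rv{S}_0,\rv{S}_N}(u_j|q_j,a_{j-1},a_j)$.
\end{IEEEproof}

\begin{lemma}\label{lem_mixing}
Let $m\ge2$. Let $\rv{F}\ge0$ be a function of block $1$ and its boundary
states, and $\rv{G}\ge0$ a function of block $m$ and its boundary states. Then
\[
\E[\rv{F}\rv{G}]\le\psi\big((m-2)N\big)\,\E[\rv{F}]\,\E[\rv{G}].
\]
\end{lemma}
\begin{IEEEproof}
Put $M=(m-1)N$. By~\eqref{eq_law}, $\E[\rv{F}\rv{G}]$ equals
\[
\sum_{a,b}\E\big[\rv{F}\,1_{\{\rv{S}_N=a\}}\big]\,
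\Prob(\rv{S}_M=b|\rv{S}_N=a)\,\E[\rv{G}|\rv{S}_M=b].
\]
The middle factor is at most $\psi(M-N)\pi(b)$.
\end{IEEEproof}

\section{Fast Polarization for FAIM Processes}\label{sec_fast}
We follow the \emph{BSI entropy deficit}
\[
\rv{D}_n=1-\cH(\rv{U}_i|\rv{Q}_i,\rv{S}_0,\rv{S}_N)\in[0,1],
\]
where $i$ is selected by $\rv{B}_1^n$ as before. We first show that it polarizes
at the required rate, and then remove the states.

\subsection{Polarization of the BSI Entropy Deficit}
Everything rests on the next proposition. We draw its consequence first and
prove it at the end of this subsection.

\begin{proposition}\label{prop_main}
For a FAIM process,
\begin{equation}\label{eq_super}
\rv{D}_n^-+\rv{D}_n^+\le2\rv{D}_n.
\end{equation}
Moreover, if $k\ge1$ and $\rv{B}_{n+1}=\cdots=\rv{B}_{n+k}=0$, then
\begin{equation}\label{eq_run}
\rv{D}_{n+k}\le\psi\big((2^k-2)N\big)\,\rv{D}_n\,\phi^{-1}(\rv{D}_n).
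\end{equation}
\end{proposition}

\begin{corollary}\label{cor_D}
The process $\rv{D}_n$ polarizes. For $0<\beta<1/2$, we have
$\rv{D}_n=o(2^{-N^\beta})$ almost surely on $\{\rv{D}_\infty=0\}$.
\end{corollary}
\begin{IEEEproof}
By~\eqref{eq_super}, $\rv{D}_n$ is a bounded supermartingale, so it has an
almost sure limit $\rv{D}_\infty$.

Take $k=2$ in~\eqref{eq_run}. Almost surely, $\rv{B}_{n+1}=\rv{B}_{n+2}=0$ for
infinitely many $n$. Since $\psi(2N)\to1$ and $\phi^{-1}$ is continuous, passing
to the limit along these $n$ gives
\[
\rv{D}_\infty\le\rv{D}_\infty\,\phi^{-1}(\rv{D}_\infty).
\]
As $\phi^{-1}(x)<1$ for $x<1$, this forces $\rv{D}_\infty\in\{0,1\}$.

Now take $k=1$. By~\eqref{eq_phi_props}, $\phi^{-1}(x)\le2x$, so
$\rv{D}_n^-\le2\psi(0)\rv{D}_n^2$. Also, $\rv{D}_n^+\le2\rv{D}_n$
by~\eqref{eq_super}. Lemma~\ref{lem_rate} with $c=2\psi(0)$ and $b=0$ gives the
rate.
\end{IEEEproof}

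\begin{IEEEproof}[Proof of Proposition~\ref{prop_main}]
Fix $\rv{B}_1^n$, and with it $i$ and $\rv{D}_n$. Expectations in this proof are
over the FAIM process. First,
\begin{align*}
\rv{D}_n^-+\rv{D}_n^+
&\ann{a}{=}2-\cH(\rv{U}_i,\rv{V}_i|\rv{Q}_i,\rv{R}_i,\rv{S}_0,\rv{S}_{2N})\\
&\ann{b}{\le}2-\cH\big(\rv{U}^{(1)},\rv{U}^{(2)}\big|
   \hat{\rv{Q}}^{(1)},\hat{\rv{Q}}^{(2)}\big)
\ann{c}{=}2\rv{D}_n,
\end{align*}
where (a) is by~\eqref{eq_step} and the chain rule, (b) conditions on $\rv{S}_N$
as well, and (c) is by Lemma~\ref{lem_product}.

Next, let $m=2^k$. By~\eqref{eq_step} and induction on $k$, a run of $k$ minus
transforms produces the bit
\[
\rv{T}=\rv{U}^{(1)}+\cdots+\rv{U}^{(m)}
\]
with observation $(\rv{Q}^{(1)},\ldots,\rv{Q}^{(m)})$. Let $\rv{A}_j$ be the
squared bias of $\rv{U}^{(j)}$ given $\hat{\rv{Q}}^{(j)}$. By~\eqref{eq_params},
$\E[\phi(\rv{A}_j)]=\rv{D}_n$ for every $j$. Since
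$(-1)^{\rv{T}}=\prod_j(-1)^{\rv{U}^{(j)}}$, Lemma~\ref{lem_product} shows that
the squared bias of $\rv{T}$ given
$\hat{\rv{Q}}^{(1)},\ldots,\hat{\rv{Q}}^{(m)}$ is $\rv{A}_1\cdots\rv{A}_m$. Thus,
\begin{align*}
\rv{D}_{n+k}
&=1-\cH\big(\rv{T}\big|\rv{Q}^{(1)},\ldots,\rv{Q}^{(m)},\rv{S}_0,\rv{S}_{mN}\big)\\
&\ann{d}{\le}\E[\phi(\rv{A}_1\cdots\rv{A}_m)]\\
&\ann{e}{\le}\E[\phi(\rv{A}_1)\,\rv{A}_m]\\
&\ann{f}{\le}\psi\big((m-2)N\big)\,\rv{D}_n\,\E[\rv{A}_m],
\end{align*}
where (d) conditions on all the boundary states and uses~\eqref{eq_params}, (e)
is by~\eqref{eq_phi_props} with $s=\rv{A}_2\cdots\rv{A}_m\le\rv{A}_m$, and (f)
is by Lemma~\ref{lem_mixing}. Finally, Jensen's inequality gives
$\phi(\E[\rv{A}_m])\le\rv{D}_n$, that is, $\E[\rv{A}_m]\le\phi^{-1}(\rv{D}_n)$.
\end{IEEEproof}

\subsection{Fast Polarization of the Bhattacharyya Process to $1$}
Let $\Hrate=\lim_{N\to\infty}\cH(\rv{X}_1^N|\rv{Y}_1^N)/N$ be the conditional
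entropy rate. The following is~\cite[Theorem 13]{ShuvalTal}.

\begin{theorem}\label{thm_main}
For every FAIM process and every $0<\beta<1/2$, the process $\rv{Z}_n$ polarizes
fast to $1$ with $\beta$, and
\begin{equation}\label{eq_main}
\lim_{N\to\infty}\frac1N
\Big|\Big\{i:\cZ(\rv{U}_i|\rv{Q}_i)>1-2^{-N^\beta}\Big\}\Big|=\Hrate.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Revealing the boundary states lowers the entropy by
\[
\Delta_n\triangleq\rv{H}_n-(1-\rv{D}_n)
=I(\rv{U}_i;\rv{S}_0,\rv{S}_N|\rv{Q}_i)\ge0.
\]
Averaging over $i$ and using the chain rule,
\begin{equation}\label{eq_cost}
\E[\Delta_n]=\frac{I(\rv{U}_1^N;\rv{S}_0,\rv{S}_N|\rv{Y}_1^N)}{N}
\le\frac{2\log|\mathcal{S}|}{2^n}.
\end{equation}
So $\sum_n\Delta_n$ has finite mean, whence $\Delta_n\to0$ and
$\rv{H}_n\to1-\rv{D}_\infty$ almost surely. The chain rule and the invertibility
of $G_N$ give $\E[\rv{H}_n]=\cH(\rv{X}_1^N|\rv{Y}_1^N)/N$. By bounded
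convergence, $\Prob(\rv{D}_\infty=0)=\Hrate$.

By Lemma~\ref{lem_ZH} and Corollary~\ref{cor_D}, almost surely one of the
following holds:
\begin{itemize}
\item $\rv{D}_\infty=0$ and
  $1-\rv{Z}_n\le2(1-\rv{H}_n)\le2\rv{D}_n=o(2^{-N^\beta})$;
\item $\rv{D}_\infty=1$ and $\rv{Z}_n\le\sqrt{\rv{H}_n}\to0$.
\end{itemize}
Hence both $\rv{Z}_n$ and the indicator of $\{\rv{Z}_n>1-2^{-N^\beta}\}$ converge
almost surely to $1-\rv{D}_\infty$. In particular, $\rv{Z}_n$ polarizes, and
taking expectations gives
\[
\Prob\big(\rv{Z}_n>1-2^{-N^\beta}\big)\to\Prob(\rv{Z}_\infty=1)=\Hrate.
\]
The probability on the left is the fraction in~\eqref{eq_main}.
\end{IEEEproof}

\begin{remark}
Aperiodicity was used only in the case $k=2$. A small change there covers
irreducible chains of odd period $p$; periodic chains were treated by other
means in~\cite{ShuvalTalPeriodic}. Use a run with $m=2^k\ge p+2$, and in step (e)
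bound $\rv{A}_2\cdots\rv{A}_m$ by the average of $\rv{A}_3,\ldots,\rv{A}_{p+2}$.
The computation in Lemma~\ref{lem_mixing} then gives~\eqref{eq_run} with $\psi$
replaced by
\[
\max_{a,b}\frac{1}{p\,\pi(b)}\sum_{l=1}^p\Prob(\rv{S}_{lN}=b|\rv{S}_0=a).
\]
The times $lN$ meet each residue modulo $p$ once. For large $N$, exactly one
term of the sum is therefore nonzero, and it tends to $p\,\pi(b)$. So this factor
also tends to $1$.
\end{remark}

\appendix[Fast Polarization of the Bhattacharyya Process to $0$]
Theorem~\ref{thm_main} did not use the rate for the low entropy set. We derive
it here by the argument of~\cite{SasogluTal}. Fix $i$ and abbreviate
$p_u=P_{\rv{U}_i,\rv{Q}_i}(u,q)$ and $p'_v=P_{\rv{U}_i,\rv{Q}_i}(v,r)$.
Lemma~\ref{lem_mixing}, applied to indicators with $m=2$, gives
$P_{\rv{U}_i,\rv{Q}_i,\rv{V}_i,\rv{R}_i}(u,q,v,r)\le\psi(0)p_up'_v$.
By~\eqref{eq_step} and the subadditivity of the square root,
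\begin{align*}
\rv{Z}_n^+&\le4\psi(0)\sum_{q,r}\sqrt{p_0p_1p'_0p'_1}=\psi(0)\rv{Z}_n^2,\\
\rv{Z}_n^-&\le2\psi(0)\sum_{q,r}\sqrt{(p_0p'_0+p_1p'_1)(p_1p'_0+p_0p'_1)}\\
&\le2\psi(0)\sum_{q,r}\Big(\sqrt{p_0p_1}\,(p'_0+p'_1)
   +\sqrt{p'_0p'_1}\,(p_0+p_1)\Big)\\
&=2\psi(0)\rv{Z}_n.
\end{align*}
We have shown that $\rv{Z}_n$ polarizes with
$\Prob(\rv{Z}_\infty=0)=1-\Hrate$. Lemma~\ref{lem_rate} with $b=1$ and bounded
convergence now yield, for $0<\beta<1/2$,
\[
\lim_{N\to\infty}\frac1N
\Big|\Big\{i:\cZ(\rv{U}_i|\rv{Q}_i)<2^{-N^\beta}\Big\}\Big|=1-\Hrate.
\]

\end{document}
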